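\documentclass{amsart}
\usepackage[margin=3.45cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Remark on Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\bR}{\mathbb{R}}
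\newcommand{\bV}{\mathbb{V}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\hw}{\widehat{\mathsf{w}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\val}{\operatorname{val}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of set-valued propagation of chaos]{A Short Proof of Set-Valued Propagation of Chaos\\ for controlled McKean--Vlasov SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criens and Ritter proved that, for controlled path-dependent stochastic partial differential equations with mean field interaction, the sets of laws of empirical distributions converge in the Hausdorff metric to the set of probability measures on controlled McKean--Vlasov laws. We give a short proof of all seven parts of their theorem under the original hypotheses. It uses no relaxed controls. Instead, we describe the feedback controlled laws by one family of scalar inequalities on the path space. This description yields existence, closedness and the identification of mean field limits. A single tightness argument covers both of the alternative assumptions on the semigroup.
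\end{abstract}

\maketitle

\section{Introduction}

Mean field control deals with stochastic systems whose coefficients depend on a control and on the law of the state; a general reference is \cite{CD}. In infinite dimensions, a basic model is the path-dependent McKean--Vlasov stochastic partial differential equation (SPDE)
\begin{align}\label{eq:intro}
dX_t=AX_t\,dt+b(\xi_t,t,X,\mu_t)\,dt+\sigma(\xi_t,t,X,\mu_t)\,dW_t .
\end{align}
Here $A$ generates a semigroup on a Hilbert space $H$, the control $\xi$ takes values in a compact set $F$, and $\mu_t$ is the law of $X_{\cdot\wedge t}$. Dynamic programming for such equations is studied in \cite{CGKPR}.

Equation \eqref{eq:intro} is meant to describe a large population of controlled particles. In finite dimensions this interpretation was justified by Lacker \cite{Lacker} and, with common noise, by Djete, Possama\"i and Tan \cite{DPT}. Criens \cite{CriensVar} treated variational SPDEs and introduced a set-valued form of the limit theorem. For the semigroup framework of \cite{DPZ}, the corresponding result is due to Criens and Ritter \cite[Theorem~2.10]{CR}. Our purpose is to give a simpler proof of it.

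To describe the result, let $\cA^0(\nu)$ be the set of laws of solutions to \eqref{eq:intro} with initial law $\nu$ and a feedback control, and let $\cU^0(\nu)$ be the set of probability measures on $\cA^0(\nu)$. Let $\cU^n(\nu)$ be the set of laws of the empirical distribution of $n$ feedback controlled particles. Under continuity, growth, convexity and compactness assumptions, these sets are nonempty and compact, and sequences drawn from the $\cU^n$ accumulate only in $\cU^0$. For Lipschitz coefficients, $\cU^n$ converges to $\cU^0$ in the Hausdorff metric and the value functions converge.

The proof in \cite{CR} follows the compactification method of \cite{EKNJ,Lacker}. It adjoins a space of measure-valued controls to the path space and sets up martingale problems there. It returns to feedback controls through two applications of Filippov's theorem and a change of filtration. Limits are taken in a martingale problem four times: for closedness of the mean field laws, for closedness of the particle laws, for the mean field limit, and for an existence theorem based on Lipschitz approximation. The two alternative compactness assumptions have separate tightness proofs.

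Our proof stays on the path space. A smoothing transformation turns a mild solution into an $H$-valued semimartingale $N$, and the drift $\ell$ of $V=(N,N\otimes N)$ is linear in $(b,\sigma\sigma^*)$. Thus \eqref{eq:intro} says that the drift of $V$ lies in a compact convex set. In terms of the support function of that set, this reads
\begin{align}\label{eq:intro2}
E^\mu\Big[\int_0^T\la\theta_t,dV_t\ra-\int_0^T\max_{f\in F}\,\la\theta_t,\ell(f,t,X,\mu)\ra\,dt\Big]\le0
\end{align}
for all elementary integrands $\theta$. Neither the control nor the noise appears in \eqref{eq:intro2}. We show that these inequalities and the initial condition characterize $\cA^0(\nu)$, a feedback control being recovered by one nearest point projection.

The left side of \eqref{eq:intro2} is continuous in $\mu$ on the relevant compact sets. This gives closedness at once, existence by a time delay, and the mean field limit by a finite covering argument. The particle system is itself an equation of type \eqref{eq:intro} on $H^n$, so it needs no separate theory. Finally, both compactness assumptions imply the same finite rank approximation property. With it, tightness follows from the estimate that is needed for the moments anyway.

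Several ideas come from earlier work. The closest precedent for \eqref{eq:intro2} known to us is Krylov's supermartingale characterization of sets of stochastic integrals \cite{Krylov}, and our duality step is a Hilbert space version of Strassen's disintegration argument \cite{Strassen}. Related compactness results for semimartingale laws appear in \cite{CN,LN}. The factorization method is from \cite{DPKZ} and was used for tightness in \cite{GG}, and for interacting SPDEs in \cite{CriensMild}. Smoothing by a resolvent before applying a representation theorem is a familiar device, see \cite[Chapter~8]{DPZ}, and the delay approximation goes back to Tonelli. From the existing proofs we keep the orthogonality of the particle martingales \cite{Oel}, the synchronous coupling \cite{Sznitman}, the reduction to Dirac masses by convexity \cite{Lacker}, and the topological deduction of parts (iii) and (v)--(vii) of the theorem from the other parts \cite{CriensVar,CR}.

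More recent papers give convergence rates for finite dimensional mean field control \cite{LT,Munoz} and for uncontrolled mean field SPDEs \cite{HLY}. They work under different hypotheses, and we know of no earlier proof of the present theorem other than that of \cite{CR}.

Section~\ref{sec:main} contains the setting and the statement, and Section~\ref{sec:proof} contains the proof.

\begin{notation}
The letter $C$ stands for a finite constant whose value may vary. It never depends on the number of particles or on the controls. Filtrations are augmented whenever stochastic calculus is applied.
\end{notation}

\section{Controlled SPDEs and their Mean Field Limits}\label{sec:main}

Let $F$ be a nonempty compact metrizable space, let $H$ and $U$ be real separable Hilbert spaces, and let $A$ generate a strongly continuous semigroup $(S_t)_{t\ge0}$ on $H$. We write $L(U,H)$ for the bounded operators and $L_2(U,H)$ for the Hilbert--Schmidt operators, each with its usual norm. Fix $T>0$ and put $\Omega:=C([0,T];H)$ and $\|\omega\|_t:=\sup_{s\le t}\|\omega(s)\|_H$. On $\Omega$, and on each power $\Omega^n$, the coordinate process is called $X$ and its natural filtration is called $(\cF_t)_{t\le T}$.

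For a complete separable metric space $(\mathsf E,d)$ and $r\ge1$, let $(\cP^r(\mathsf E),\w_r)$ be the $r$-Wasserstein space. Let $\cP^0(\mathsf E)=\cP(\mathsf E)$ be the set of all Borel probability measures with the weak topology. We metrize it by the $1$-Wasserstein metric $\w_0$ associated with $d\wedge1$. For $\mu\in\cP(\Omega)$ and $\omega\in\Omega^n$, put
\[
\|\mu\|_r:=E^\mu\big[\|X\|_T^r\big]^{1/r},\qquad \|\mu\|_0^0:=1,\qquad
\mu_t:=\mu\circ X_{\cdot\wedge t}^{-1},\qquad \X_n(\omega):=\frac1n\sum_{k=1}^n\delta_{\omega^k}.
\]

The following parameters are fixed:
\[
0<\alpha<\tfrac12,\qquad p>\tfrac1\alpha,\qquad q\in\{0\}\cup[1,p),\qquad 0<\varrho<1-\tfrac2p .
\]
In particular, $p>2$. The metric of $\cP^q(\cP^q(\Omega))$ is denoted by $\hw_q$. For a Borel function $g\colon[0,T]\to[0,\infty]$ we set
\[
[g]:=\Big(\int_0^Ts^{-2\alpha}g(s)^2\,ds\Big)^{1/2},
\]
and we fix such a function $\varkappa$ with $[\varkappa]<\infty$. An upper bound containing the factor $g(s)$ is regarded as void when $g(s)=\infty$. The coefficients
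\[
(b,\sigma)\colon F\times[0,T]\times\Omega\times\cP^q(\Omega)\to H\times L(U,H)
\]
are nonanticipative: their value at $(f,t,\omega,\mu)$ does not change when $\omega$ is replaced by $\omega(\cdot\wedge t)$.

The next four conditions are those of \cite{CR}. In them, $f$ ranges over $F$, the times $s,t$ over $[0,T]$, the paths $\omega,\omega'$ over $\Omega$, and the measures $\mu,\mu'$ over $\cP^p(\Omega)$.

\begin{condition}\label{c:basic}
\quad
\begin{enumerate}
\item[\textup{(i)}] The map $(b,\sigma)$ is jointly continuous on its domain.
\item[\textup{(ii)}] The coefficients have linear growth:
\begin{align*}
\|b(f,t,\omega,\mu)\|_H+\|\sigma(f,t,\omega,\mu)\|_{L(U,H)}&\le C\,(1+\|\omega\|_t+\|\mu\|_p),\\
\|S_s\sigma(f,t,\omega,\mu)\|_{L_2(U,H)}&\le\varkappa(s)(1+\|\omega\|_t+\|\mu\|_p).
\end{align*}
\item[\textup{(iii)}] Each of the sets $\{(b,\sigma\sigma^*)(f,t,\omega,\mu)\colon f\in F\}$ is convex.
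\end{enumerate}
\end{condition}

\begin{condition}\label{c:compact}
All operators $S_t$ with $t>0$ are compact.
\end{condition}

\begin{condition}\label{c:riesz}
There are numbers $\lambda_j>0$ and $c_j\ge0$ with $\sum_jc_j^2\lambda_j^{-\varrho}<\infty$, and a Riesz basis $(e_j)_{j\ge1}$ of $H$ (the image of an orthonormal basis under a bounded invertible operator), such that $S_t^*e_j=e^{-\lambda_jt}e_j$ and
\[
\la b(f,t,\omega,\mu),e_j\ra_H^2+\|\sigma^*(f,t,\omega,\mu)e_j\|_U^2\le c_j^2\,(1+\|\omega\|_t^2+\|\mu\|_p^2),\qquad j\ge1.
\]
\end{condition}

\begin{condition}\label{c:lip}
The coefficients satisfy the Lipschitz bounds
\begin{align*}
\|b(f,t,\omega,\mu)-b(f,t,\omega',\mu')\|_H&\le C\,(\|\omega-\omega'\|_t+\w_p(\mu,\mu')),\\
\|S_s(\sigma(f,t,\omega,\mu)-\sigma(f,t,\omega',\mu'))\|_{L_2(U,H)}&\le\varkappa(s)(\|\omega-\omega'\|_t+\w_p(\mu,\mu')).
\end{align*}
\end{condition}

The particles and their limits both solve equations of the form
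\begin{align}\label{eq:state}
Y^k_t=S_tY^k_0+\int_0^tS_{t-s}b(\xi^k_s,s,Y^k,\m_s)\,ds+\int_0^tS_{t-s}\sigma(\xi^k_s,s,Y^k,\m_s)\,dW^k_s,
\end{align}
for $t\le T$ and $k=1,\dots,n$. Here, on some stochastic basis, the $W^k$ are independent standard cylindrical Brownian motions on $U$, the controls $\xi^k$ are predictable and $F$-valued, and the $Y^k$ are continuous and adapted.

\begin{definition}
Let $\nu\in\cP^p(H)$. A \emph{weak $n$-particle solution} with initial law $\nu$ is a solution $Y=(Y^1,\dots,Y^n)$ to \eqref{eq:state} with $\m=\X_n(Y)$ and $Y_0\sim\nu^{\otimes n}$. A \emph{weak mean field solution} with initial law $\nu$ is a solution to \eqref{eq:state} with $n=1$, $\m=\Law(Y)\in\cP^p(\Omega)$ and $Y_0\sim\nu$.
\end{definition}

\begin{definition}
A measure $P\in\cP(\Omega^n)$ belongs to $\cA^n(\nu)$ if, on a standard extension of $(\Omega^n,\cF_T,(\cF_t),P)$, the coordinate process is a weak $n$-particle solution with initial law $\nu$ and \emph{feedback controls}, that is, $(\cF_t)$-predictable controls. The set $\cA^0(\nu)\subset\cP^p(\Omega)$ is defined in the same way with weak mean field solutions.
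\end{definition}

For $n\ge1$ we put
\[
\cU^n(\nu):=\{P\circ\X_n^{-1}\colon P\in\cA^n(\nu)\},\qquad
\cU^0(\nu):=\{Q\in\cP(\cP(\Omega))\colon Q(\cA^0(\nu))=1\}.
\]
The second definition makes sense because $\cA^0(\nu)$ will be shown to be compact. By a \emph{payoff} we mean a Borel function $\psi\colon\cP^q(\Omega)\to\bR$ with $|\psi(\mu)|\le C(1+\|\mu\|_q^q)$. Its value functions are
\[
\val^n_\psi(\nu):=\sup_{Q\in\cU^n(\nu)}E^Q[\psi],\qquad n\ge0.
\]
Finally, $\mathsf h$ is the Hausdorff metric induced by $\hw_q$ on the nonempty compact subsets of $\cP^q(\cP^q(\Omega))$.

\begin{theorem}[Criens and Ritter]\label{thm}
Assume Condition~\ref{c:basic} and one of Conditions~\ref{c:compact} and~\ref{c:riesz}. Let $(\nu^n)_{n\ge0}\subset\cP^p(H)$ have bounded $p$-th moments, and let $\nu^n\to\nu^0$ in $\cP^q(H)$.
\begin{enumerate}
\item[\textup{(i)}] The sets $\cA^0(\nu^0)\subset\cP^q(\Omega)$, $\cA^n(\nu^n)\subset\cP^q(\Omega^n)$ for $n\ge1$, and $\cU^n(\nu^n)\subset\cP^q(\cP^q(\Omega))$ for $n\ge0$, are all nonempty and compact.
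\item[\textup{(ii)}] If $Q^n\in\cU^n(\nu^n)$ for $n\ge1$, then $(Q^n)$ is relatively compact in $\cP^q(\cP^q(\Omega))$ and accumulates only in $\cU^0(\nu^0)$.
\item[\textup{(iii)}] Upper semicontinuous payoffs satisfy $\limsup_n\val^n_\psi(\nu^n)\le\val^0_\psi(\nu^0)$.
\end{enumerate}
For the remaining parts, assume also Condition~\ref{c:lip} and $\nu^n\to\nu^0$ in $\cP^p(H)$.
\begin{enumerate}
\item[\textup{(iv)}] Each $Q^0\in\cU^0(\nu^0)$ is the $\hw_q$-limit of a sequence $Q^n\in\cU^n(\nu^n)$.
\item[\textup{(v)}] Lower semicontinuous payoffs satisfy $\liminf_n\val^n_\psi(\nu^n)\ge\val^0_\psi(\nu^0)$.
\item[\textup{(vi)}] For a continuous payoff, $\val^0_\psi$ is continuous on $\cP^p(H)$, and $\val^n_\psi\to\val^0_\psi$ uniformly on compact subsets of $\cP^p(H)$.
\item[\textup{(vii)}] The map $\nu\mapsto\cU^0(\nu)$ is $\mathsf h$-continuous on $\cP^p(H)$, and $\mathsf h(\cU^n(\nu),\cU^0(\nu))\to0$ uniformly for $\nu$ in compact subsets of $\cP^p(H)$.
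\end{enumerate}
\end{theorem}

\begin{remark}
(i) Conditions~\ref{c:compact} and~\ref{c:riesz} enter only through Lemma~\ref{l:rank}, whose conclusion may be assumed in their place. For example, that conclusion holds for every strongly continuous semigroup if $(b,\sigma)=(Bb',B\sigma')$, where $B\in L_2(H)$ and $(b',\sigma')$ obeys the first bound in Condition~\ref{c:basic}~(ii). One takes orthogonal projections $\Pi_m\uparrow\Id$ and $g_m(s)=C\|(\Id-\Pi_m)S_sB\|_{L_2(H)}$.

(ii) Part (vii) is deduced from the topological statements (i), (ii) and (iv). For $q=0$ it therefore holds for any metric that induces the weak topology.
\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

After three preparatory subsections, we prove the parts of the theorem in order. We use It\^o's formula, the Burkholder--Davis--Gundy (BDG) inequality and the stochastic Fubini theorem \cite[Chapter~4]{DPZ}, as well as basic facts on weak and Wasserstein convergence \cite[Chapter~6]{Villani}. We also quote two textbook results.

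\begin{enumerate}
\item[(S)] \emph{Measurable minimizers} \cite[Theorem~18.19]{AB}. Let $K$ be a nonempty compact metrizable space and $\Sigma$ a measurable space. If $u\colon K\times\Sigma\to\bR$ is continuous in the first variable and measurable in the second, there is a measurable $\f\colon\Sigma\to K$ such that $\f(z)$ minimizes $u(\cdot,z)$ for every $z$.
\item[(R)] \emph{Martingale representation} \cite[Theorem~8.2]{DPZ}. Let $M$ be a continuous square integrable $H$-valued martingale with $M_0=0$, and let $\Psi$ be a predictable $L_2(U,H)$-valued process. Suppose that $\la M,h\ra$ has quadratic variation $\int_0^\cdot\|\Psi_s^*h\|^2ds$ for each $h\in H$. Then $M=\int_0^\cdot\Psi_s\,dW_s$ for a standard cylindrical Brownian motion $W$ on a standard extension of the basis.
\end{enumerate}

We call a set of probability measures on $H$ or $\Omega$ \emph{$p$-tight} if it is tight and has bounded $p$-th moments. Its weak closure is then $p$-tight and weakly compact. Since $q<p$, the weak topology and the $\w_q$-topology agree on this closure. The set $\{\nu^n\colon n\ge0\}$ in the theorem is $p$-tight.

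\subsection{An Estimate for Stochastic Convolutions}

For $(x,\Gamma)\in H\times L(U,H)$ and $B\in L(H)$, write $B(x,\Gamma):=(Bx,B\Gamma)$ and $|(x,\Gamma)|:=\|x\|_H+\|\Gamma\|_{L_2(U,H)}\in[0,\infty]$. For a predictable $H\times L(U,H)$-valued process $\zeta=(\beta,\gamma)$, put
\[
I(\zeta)_t:=\int_0^tS_{t-s}(\beta_s\,ds+\gamma_s\,dW_s),\qquad
Z_t:=\int_0^t(t-s)^{-\alpha}S_{t-s}(\beta_s\,ds+\gamma_s\,dW_s).
\]
Let $p'$ be the exponent conjugate to $p$. As $p>1/\alpha$, the function $s^{\alpha-1}$ lies in $L^{p'}([0,T])$. By H\"older's inequality,
\[
\cR h(t):=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}S_{t-s}h(s)\,ds
\]
defines a bounded operator $\cR\colon L^p([0,T];H)\to\Omega$ with
\begin{align}\label{eq:R}
\|\cR h\|_t^p\le C\int_0^t\|h(s)\|_H^p\,ds .
\end{align}
(Continuity of $\cR h$ is clear for continuous $h$ and follows in general by density.)

\begin{lemma}\label{l:conv}
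Let $\Lambda\ge0$ be an increasing process with $E[\Lambda_T^p]<\infty$. Suppose that $|S_s\zeta_t|\le g(s)\Lambda_t$ for all $s,t$, where $[g]<\infty$. Then $\cR Z$ is a continuous version of $I(\zeta)$, and
\begin{align}\label{eq:max}
E\big[\|I(\zeta)\|_t^p\big]\le C[g]^p\int_0^tE[\Lambda_s^p]\,ds .
\end{align}
If $B\in L(H)$ satisfies $|BS_s\zeta_t|\le\tilde g(s)\Lambda_t$ for all $s,t$, then
\begin{align}\label{eq:Z}
E\big[\|BZ_t\|_H^p\big]\le C[\tilde g]^pE[\Lambda_t^p].
\end{align}
The constants depend only on $\alpha$, $p$, $T$ and the semigroup.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz and BDG inequalities give
\[
E\big[\|BZ_t\|_H^p\big]\le CE\Big[\Big(\int_0^t(t-s)^{-2\alpha}|BS_{t-s}\zeta_s|^2\,ds\Big)^{p/2}\Big]\le C[\tilde g]^pE[\Lambda_t^p].
\]
For $B=\Id$, this bound allows us to apply the stochastic Fubini theorem to $\cR Z(t)$. Since $\int_r^t(t-s)^{\alpha-1}(s-r)^{-\alpha}ds=\pi/\sin\pi\alpha$, the result is $I(\zeta)_t$. Now \eqref{eq:max} follows from \eqref{eq:R} and \eqref{eq:Z}.
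\end{proof}

\subsection{Moment Estimates and Tightness}

We first extract what the two compactness assumptions have in common.

\begin{lemma}\label{l:rank}
Assume Condition~\ref{c:basic} and one of Conditions~\ref{c:compact} and~\ref{c:riesz}. There are finite rank operators $\Pi_m\in L(H)$ and Borel functions $g_m$, $m\ge0$, with $\Pi_0=0$, $[g_m]<\infty$ and $[g_m]\to0$, such that
\begin{align}\label{eq:rank}
|(\Id-\Pi_m)S_s(b,\sigma)(f,t,\omega,\mu)|\le g_m(s)(1+\|\omega\|_t+\|\mu\|_p).
\end{align}
\end{lemma}

\begin{proof}
For $m=0$ take $g_0=C+\varkappa$. It suffices to obtain \eqref{eq:rank} with uniformly bounded $\Pi_m$ and with $g_m\to0$ almost everywhere. Indeed, we may then replace $g_m$ by $g_m\wedge Cg_0$ and use dominated convergence.

Under Condition~\ref{c:compact}, take finite rank orthogonal projections $\Pi_m\uparrow\Id$ and
\[
g_m(s):=\|(\Id-\Pi_m)S_{s/2}\|_{L(H)}\,g_0(s/2).
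\]
The first factor tends to zero for $s>0$, because $S_{s/2}$ is compact.

Under Condition~\ref{c:riesz}, let $(\tilde e_j)$ be the biorthogonal Riesz basis and $\Pi_mx:=\sum_{j\le m}\la x,e_j\ra\tilde e_j$. These operators are uniformly bounded, and $\|x-\Pi_mx\|^2\le C\sum_{j>m}\la x,e_j\ra^2$. Apply this to $x=S_sb$ and to $x=S_s\sigma u$, and sum over $u$ in an orthonormal basis of $U$. This gives \eqref{eq:rank} with
\[
g_m(s)^2:=C\sum_{j>m}c_j^2e^{-2\lambda_js}\le Cs^{-\varrho}\sum_{j>m}c_j^2\lambda_j^{-\varrho}\longrightarrow0,\qquad s>0.\qedhere
\]
\end{proof}

From now on, the \emph{standing assumptions} are Condition~\ref{c:basic} and the conclusion of Lemma~\ref{l:rank}. For a weak solution of either kind, put
\[
\zeta^k_t:=(b,\sigma)(\xi^k_t,t,Y^k,\m_t),\qquad\Lambda^k_t:=1+\|Y^k\|_t+\|\m_t\|_p .
\]
We call $\frac1n\sum_k\Law(Y^k)$ its \emph{averaged law}. For a mean field solution, $n=1$ and this is just its law.

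\begin{lemma}\label{l:tight}
Let $\cN\subset\cP^p(H)$ be $p$-tight. All weak particle and mean field solutions with initial law in $\cN$ satisfy
\begin{align}\label{eq:moment}
\frac1n\sum_{k=1}^nE\big[(\Lambda^k_T)^p\big]\le C,
\end{align}
and the set $\cM$ of their averaged laws is $p$-tight. This remains true if the coefficients vary subject to the standing assumptions, with $(\Pi_m,g_m)_{m\ge0}$ fixed.
\end{lemma}

\begin{proof}
In the mean field case put $\tau:=T$. In the particle case put $\tau:=T\wedge\inf\{t\colon\max_k\|Y^k_t\|_H\ge R\}$. In both cases,
\[
u(t):=\frac1n\sum_{k=1}^nE\big[\|Y^k\|_{t\wedge\tau}^p\big]=E\big[\|\m_{t\wedge\tau}\|_p^p\big]<\infty .
\]
Applying \eqref{eq:max} to $\zeta^k\mathbf 1_{[0,\tau]}$, with $g_0$ and $\Lambda^k_{\cdot\wedge\tau}$, gives $u(t)\le C+C\int_0^tu(s)\,ds$. Gronwall's lemma and the limit $R\to\infty$ prove \eqref{eq:moment}.

Let $\iota$ be an independent uniform index in $\{1,\dots,n\}$, so that $Y^\iota$ has the averaged law. By Lemma~\ref{l:conv},
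\begin{align}\label{eq:split}
Y^\iota=S_\cdot Y^\iota_0+\cR\Pi_mZ^\iota+\cR(\Id-\Pi_m)Z^\iota ,
\end{align}
where $Z^k$ is built from $\zeta^k$ and $W^k$. From \eqref{eq:R} and \eqref{eq:Z}--\eqref{eq:moment} we get
\[
E\big[\|Z^\iota\|_{L^p([0,T];H)}^p\big]\le C,\qquad E\big[\|\cR(\Id-\Pi_m)Z^\iota\|_T^p\big]\le C[g_m]^p .
\]

The operator $\cR\Pi_m$ is compact. Indeed, $\cR\Pi_mh$ is a finite sum of convolutions of scalar functions $\la h(\cdot),y\ra$ with kernels $\phi(s)=s^{\alpha-1}S_sx$ in $L^{p'}([0,T];H)$. Convolution with any $\phi$ in this space maps $L^p([0,T])$ to $\Omega$ with norm at most $\|\phi\|_{L^{p'}}$. It is compact by the Arzel\`a--Ascoli theorem when $\phi$ is a polynomial with coefficients in $H$, and such polynomials are dense.

For fixed $m$, the laws of the sum of the first two terms in \eqref{eq:split} therefore form a tight set, and $\cM$ lies within $\w_0$-distance $C[g_m]$ of that set. As $[g_m]\to0$, the set $\cM$ is totally bounded in the complete space $(\cP(\Omega),\w_0)$. It is tight by Prokhorov's theorem.
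\end{proof}

\subsection{Characterization of $\cA^0$ and $\cA^n$ by Inequalities}

Fix a real number $z$ in the resolvent set of $A$ and an injective operator $D\in L_2(H)$. Then
\[
J:=D(z-A)^{-1}\quad\text{and}\quad J':=DA(z-A)^{-1}
\]
are Hilbert--Schmidt operators. Define a bounded linear map $N\colon\Omega\to\Omega$ by
\[
N_t(\omega):=J(\omega(t)-\omega(0))-\int_0^tJ'\omega(s)\,ds .
\]

\begin{lemma}\label{l:N}
Let $\zeta=(\beta,\gamma)$ be as in Lemma~\ref{l:conv}, and suppose that $\|\beta_t\|_H+\|\gamma_t\|_{L(U,H)}\le C\Lambda_t$. A continuous adapted process $Y$ satisfies $Y=S_\cdot Y_0+I(\zeta)$ if and only if
\begin{align}\label{eq:N}
N(Y)=\int_0^\cdot J\beta_s\,ds+\int_0^\cdot J\gamma_s\,dW_s .
\end{align}
\end{lemma}

\begin{proof}
Let $Y':=S_\cdot Y_0+I(\zeta)$. Insert the identity $JS_{t-s}x=Jx+\int_s^tJ'S_{r-s}x\,dr$ into the three terms of $JY'_t$. Since $J'$ is Hilbert--Schmidt, the stochastic Fubini theorem applies and gives
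\[
JY'_t=JY_0+\int_0^tJ\beta_s\,ds+\int_0^tJ\gamma_s\,dW_s+\int_0^tJ'Y'_r\,dr .
\]
Thus $Y'$ satisfies \eqref{eq:N}. If $Y$ does too, then $N(Y-Y')=0$. As $D$ is injective, $u:=(z-A)^{-1}(Y-Y')$ solves $u(t)=\int_0^tAu(s)\,ds$, with $Au$ continuous. Hence $s\mapsto S_{t-s}u(s)$ has derivative zero, so $u=0$ and $Y=Y'$.
\end{proof}

Let $\bV$ be the Hilbert space $H\times L_2(H)$, and let $x\otimes y:=\la y,\cdot\ra x$. Define the $\bV$-valued maps
\begin{align*}
V_t&:=(N_t,\ N_t\otimes N_t),\\
\ell(f,t,\omega,\mu)&:=\big(Jb,\ N_t(\omega)\otimes Jb+Jb\otimes N_t(\omega)+J\sigma\sigma^*J^*\big),
\end{align*}
where $b$ and $\sigma$ are evaluated at $(f,t,\omega,\mu_t)$. The map $(t,\mu)\mapsto\mu_t$ is continuous for $\w_q$, being $1$-Lipschitz in $\mu$ and continuous in $t$. Thus $\ell$ is continuous. For $\mu\in\cP^p(\Omega)$, Condition~\ref{c:basic} also shows that the set $\ell(F,t,\omega,\mu)$ is convex and that
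\begin{align}\label{eq:quad}
\|V_t(\omega)\|_{\bV}+\|\ell(f,t,\omega,\mu)\|_{\bV}\le C(1+\|\omega\|_T+\|\mu\|_p)^2 .
\end{align}

A \emph{test process} is a finite sum $\theta_t=\sum_i\varphi_i(X_{\cdot\wedge s_i})\mathbf 1_{(s_i,t_i]}(t)$ with $0\le s_i<t_i\le T$ and $\varphi_i\in C_b(\Omega;\bV)$. Its integral $\int_0^T\la\theta_t,dV_t\ra:=\sum_i\la\varphi_i(X_{\cdot\wedge s_i}),V_{t_i}-V_{s_i}\ra$ is a continuous function on $\Omega$. Put
\begin{align*}
\Phi_\theta(\omega,\mu)&:=\Big(\int_0^T\la\theta_t,dV_t\ra\Big)(\omega)-\int_0^T\max_{f\in F}\,\la\theta_t(\omega),\ell(f,t,\omega,\mu)\ra\,dt,\\
G_\theta(\mu)&:=\int\Phi_\theta(\omega,\mu)\,\mu(d\omega),\qquad\mu\in\cP^p(\Omega).
\end{align*}

\begin{lemma}\label{l:G}
Let $\theta$ be a test process.
\begin{enumerate}
\item[\textup{(i)}] The function $G_\theta$ is weakly continuous on every $p$-tight set.
\item[\textup{(ii)}] For each weak particle or mean field solution there are predictable $U$-valued processes $\eta^k$ such that
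\begin{align}\label{eq:ito}
\Phi_\theta(Y^k,\m)\le\int_0^T\la\eta^k_t,dW^k_t\ra,\qquad\|\eta^k_t\|_U\le C(\Lambda^k_T)^2 ,
\end{align}
where $C$ depends on $\theta$ but not on the solution.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). As $F\times[0,T]$ is compact, $\Phi_\theta$ is continuous on $\Omega\times\cP^q(\Omega)$. If $\mu^j\to\mu$ within a $p$-tight set, then $\mu^j\otimes\delta_{\mu^j}\to\mu\otimes\delta_\mu$ weakly on this product. By \eqref{eq:quad}, the moments of $\Phi_\theta$ of order $p/2>1$ under these measures are bounded. Hence its integrals converge.

(ii). We drop the index $k$ and evaluate $N$, $V$ and $\theta=(h,\Gamma)$ at $Y$. Lemma~\ref{l:N} and It\^o's formula give
\[
\int_0^T\la\theta_t,dV_t\ra=\int_0^T\la\theta_t,\ell(\xi_t,t,Y,\m)\ra\,dt+\int_0^T\la\eta_t,dW_t\ra,
\]
where $\eta_t:=\sigma^*(\xi_t,t,Y,\m_t)J^*(h_t+(\Gamma_t+\Gamma_t^*)N_t)$. Both bounds follow.
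\end{proof}

The next proposition is the main step.

\begin{proposition}\label{p:char}
For $\mu\in\cP^p(\Omega)$ with $\mu\circ X_0^{-1}=\nu$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\mu\in\cA^0(\nu)$;
\item[\textup{(b)}] $\mu$ is the law of a weak mean field solution;
\item[\textup{(c)}] $G_\theta(\mu)\le0$ for every test process $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b). Given (b), the stochastic integral in \eqref{eq:ito} has mean zero by the BDG inequality, since $E[\Lambda_T^2]<\infty$. This gives (c). Now assume (c). We work under $\mu$ and write $\ell_t(f):=\ell(f,t,X,\mu)$.

\smallskip
\emph{Step 1: The drift of $V$.} Let $\bL^a$ be the space of $(\cF_t)$-predictable processes in $L^a(dt\otimes\mu;\bV)$, and let $r<\infty$ be conjugate to $p/2$. Test processes are dense in $\bL^r$. Indeed, predictable step processes are dense, and bounded continuous functions of $X_{\cdot\wedge s}$ are dense in $L^r(\cF_s,\mu)$. By \eqref{eq:quad} and H\"older's inequality,
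\[
\mathsf H(\theta):=E\Big[\int_0^T\max_{f\in F}\,\la\theta_t,\ell_t(f)\ra\,dt\Big]
\]
is Lipschitz on $\bL^r$, with $\mathsf H(0)=0$. Hence (c), applied to $\pm\theta$, shows that the linear functional $\theta\mapsto E[\int_0^T\la\theta_t,dV_t\ra]$ is bounded in the norm of $\bL^r$. The dual of $\bL^r$ is $\bL^{p/2}$, so there is $v\in\bL^{p/2}$ with
\begin{align}\label{eq:dual}
E\Big[\int_0^T\la\theta_t,dV_t\ra\Big]=E\Big[\int_0^T\la\theta_t,v_t\ra\,dt\Big]\le\mathsf H(\theta)
\end{align}
for all test processes. The equality says that $V-\int_0^\cdot v_t\,dt$ is a martingale. The inequality extends to all $\theta\in\bL^r$ by density.

\smallskip
\emph{Step 2: The control.} By (S), there is an $(\cF_t)$-predictable $F$-valued process $\f$ such that $\ell_t(\f_t)$ is the point of $\ell_t(F)$ nearest to $v_t$. Let $\theta_t$ be the unit vector in the direction of $v_t-\ell_t(\f_t)$, or zero if this difference vanishes. Since $\ell_t(F)$ is convex, the nearest point satisfies
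\[
\max_{f\in F}\,\la\theta_t,\ell_t(f)\ra=\la\theta_t,\ell_t(\f_t)\ra .
\]
For this $\theta$, the inequality in \eqref{eq:dual} reads $E[\int_0^T\|v_t-\ell_t(\f_t)\|_{\bV}\,dt]\le0$. Therefore $V-\int_0^\cdot\ell_t(\f_t)\,dt$ is a martingale.

\smallskip
\emph{Step 3: The noise.} Put $(\beta_t,\gamma_t):=(b,\sigma)(\f_t,t,X,\mu_t)$. The first component of the martingale from Step~2 is $M:=N-\int_0^\cdot J\beta_t\,dt$, which is continuous and square integrable. Testing the second component against $h\otimes h$ shows that
\[
\la N,h\ra^2-2\int_0^\cdot\la N_t,h\ra\la J\beta_t,h\ra\,dt-\int_0^\cdot\|(J\gamma_t)^*h\|_U^2\,dt
\]
is a martingale. Comparison with It\^o's formula for $\la N,h\ra^2$ identifies the last integral as the quadratic variation of $\la M,h\ra$. By (R), $M=\int_0^\cdot J\gamma_t\,dW_t$ on a standard extension. Lemma~\ref{l:N} now shows that $X$ solves \eqref{eq:state} with $\m=\mu$ and the feedback control $\f$. This is (a).
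\end{proof}

The particle system is a special case. For fixed $n$, consider the \emph{product data}: the spaces $F^n$, $H^n$, $U^n$, the diagonal semigroup, and the coefficients
\[
\big(b(f^k,t,\omega^k,\X_n(\omega)_t)\big)_{k\le n},\qquad
\operatorname{diag}\big(\sigma(f^k,t,\omega^k,\X_n(\omega)_t)\big)_{k\le n},
\]
which do not depend on a measure argument. They are continuous and nonanticipative. As $\|\X_n(\omega)_t\|_p\le\max_k\|\omega^k\|_t$, they satisfy the growth bounds and \eqref{eq:rank}, with $\Pi_m$ acting diagonally and all bounds multiplied by $2n$. The covariance is block diagonal, so the set in Condition~\ref{c:basic}~(iii) is a product of convex sets. Thus the product data satisfy the standing assumptions.

\begin{corollary}\label{cor}
For $\nu\in\cP^p(H)$, the set $\cA^n(\nu)$ equals the set $\cA^0(\nu^{\otimes n})$ of the product data. It contains the law of every weak $n$-particle solution with initial law $\nu$. The sets $\cA^n(\nu)$ and $\cU^n(\nu)$ are convex.
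\end{corollary}

\begin{proof}
Weak $n$-particle solutions have finite $p$-th moments by \eqref{eq:moment}. They are therefore exactly the weak mean field solutions for the product data with initial law $\nu^{\otimes n}$. This gives the first claim, and Proposition~\ref{p:char} gives the second. For the product data, $\Phi_\theta$ does not depend on $\mu$. The constraints in (c) are thus affine, as is the initial condition, and convexity follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm} (i)}

Let $\nu\in\cP^p(H)$. The set $\cA^0(\nu)$ is $p$-tight by Lemma~\ref{l:tight}. By Lemma~\ref{l:G}~(i), the inequalities $G_\theta\le0$ pass to its weak closure, and so does the initial condition. By Proposition~\ref{p:char} it is closed, hence compact in $\cP^q(\Omega)$.

To see that it is nonempty, consider for $\eps\in[0,1]$ the delayed coefficients
\[
(b^\eps,\sigma^\eps)(f,t,\omega,\mu):=(b,\sigma)\big(f,t,\omega(\cdot\wedge(t-\eps)^+),\mu_{(t-\eps)^+}\big).
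\]
They satisfy the standing assumptions with the same constants and the same $(\Pi_m,g_m)$. Let $\Phi^\eps_\theta$ and $G^\eps_\theta$ be the associated functionals, so that $G^0_\theta=G_\theta$.

Fix a constant control, a cylindrical Brownian motion and an independent initial value with law $\nu$. For $\eps>0$, the right side of the delayed mean field equation on $[0,(j+1)\eps]$ involves the solution and its law only on $[0,j\eps]$. The equation therefore defines a solution recursively, and Lemma~\ref{l:conv} provides continuous paths and a finite $p$-th moment at each step. By Proposition~\ref{p:char}, its law $\mu^\eps$ satisfies $G^\eps_\theta(\mu^\eps)\le0$.

By Lemma~\ref{l:tight} these laws form a $p$-tight set, so $\mu^{\eps_j}\to\mu\in\cP^p(\Omega)$ in $\w_q$ along some sequence $\eps_j\to0$. The function $\Phi^\eps_\theta(\omega,\mu)$ is jointly continuous in $(\eps,\omega,\mu)$, and \eqref{eq:quad} holds uniformly in $\eps$. The argument for Lemma~\ref{l:G}~(i), applied to $\delta_{\eps_j}\otimes\mu^{\eps_j}\otimes\delta_{\mu^{\eps_j}}$, gives
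\[
G_\theta(\mu)=\lim_{j\to\infty}G^{\eps_j}_\theta(\mu^{\eps_j})\le0 .
\]
Hence $\mu\in\cA^0(\nu)$.

By Corollary~\ref{cor}, the set $\cA^n(\nu)$ is also nonempty and compact. So is its image $\cU^n(\nu)$, because $\X_n\colon\Omega^n\to\cP^q(\Omega)$ is Lipschitz. Finally, $\cU^0(\nu)$ is the space of probability measures on the nonempty compact metric space $(\cA^0(\nu),\w_q)$, and so it is nonempty and $\hw_q$-compact. \qed

\subsection{Proof of Theorem~\ref{thm} (ii) and (iii)}

Let $Q^n\in\cU^n(\nu^n)$ and put $\cA:=\cA^0(\nu^0)$. Let $\cG$ consist of all functions $G_\theta$ and all functions $\mu\mapsto E^\mu[\varphi(X_0)]-\int\varphi\,d\nu^0$ with $\varphi\in C_b(H)$. By Proposition~\ref{p:char},
\begin{align}\label{eq:A}
\cA=\{\mu\in\cP^p(\Omega)\colon G(\mu)\le0\text{ for all }G\in\cG\}.
\end{align}

\emph{Step 1: A single constraint.} We claim that
\begin{align}\label{eq:one}
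Q^n(G>c)\to0\qquad\text{for all }G\in\cG\text{ and }c>0 .
\end{align}
For a function of the second kind, the mean under $Q^n$ tends to zero, and the variance is at most $\|\varphi\|_\infty^2/n$. For $G_\theta$, we average \eqref{eq:ito} over the particles and obtain
\[
G_\theta(\X_n(X))\le\frac1n\sum_{k=1}^n\int_0^T\la\eta^k_t,dW^k_t\ra .
\]
The martingales on the right are orthogonal. With $a:=p\wedge4>2$, the BDG and Jensen inequalities and \eqref{eq:moment} yield
\[
E^{Q^n}[G_\theta^+]\le\frac CnE\Big[\Big(\sum_{k=1}^n(\Lambda^k_T)^4\Big)^{1/2}\Big]
\le\frac CnE\Big[\Big(\sum_{k=1}^n(\Lambda^k_T)^a\Big)^{2/a}\Big]\le Cn^{2/a-1}\to0 .
\]

\emph{Step 2: A finite cover.} Fix $\eps>0$. The averaged laws $\bar\mu^n:=\int\mu\,Q^n(d\mu)$ form a $p$-tight set by Lemma~\ref{l:tight}. Choose $R$ and compact sets $K_j\subset\Omega$ such that $\|\bar\mu^n\|_p^p\le\eps R^p$ and $\bar\mu^n(K_j^c)\le\eps4^{-j}$ for all $n,j\ge1$. The set
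\[
\cK:=\{\mu\colon\|\mu\|_p\le R\text{ and }\mu(K_j^c)\le2^{-j}\text{ for all }j\ge1\}
\]
is weakly closed and $p$-tight, and $Q^n(\cK^c)\le2\eps$ by Markov's inequality. By \eqref{eq:A}, the sets $\{G>c\}\cap\cK$ with $G\in\cG$ and $c>0$ cover the compact set $\{\mu\in\cK\colon\w_q(\mu,\cA)\ge\eps\}$. They are open in $\cK$ by Lemma~\ref{l:G}~(i), so finitely many suffice. With \eqref{eq:one} we conclude that
\begin{align}\label{eq:prob}
\limsup_{n\to\infty}Q^n\big(\w_q(\cdot,\cA)\ge\eps\big)\le2\eps .
\end{align}

\emph{Step 3: Conclusion.} By (S), there is a Borel nearest point map $\pi\colon\cP^q(\Omega)\to\cA$. The distance $\w_q(\mu,\pi(\mu))$ tends to zero in $Q^n$-probability by \eqref{eq:prob}. It is at most $\|\mu\|_p+C$, so its $p$-th moments under $Q^n$ are bounded. Since $q<p$, it follows that $\hw_q(Q^n,Q^n\circ\pi^{-1})\to0$. The measures $Q^n\circ\pi^{-1}$ lie in the compact set $\cU^0(\nu^0)$, which proves (ii).

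\smallskip
Let $\psi$ be an upper semicontinuous payoff. Then $Q\mapsto E^Q[\psi]$ is upper semicontinuous on $\cP^q(\cP^q(\Omega))$. To see this, apply the portmanteau theorem to the nonnegative lower semicontinuous function $C(1+\|\mu\|_q^q)-\psi(\mu)$, and use that $Q\mapsto\int\|\mu\|_q^q\,Q(d\mu)$ is continuous. Part (iii) follows by applying (ii) to maximizers $Q^n\in\cU^n(\nu^n)$. \qed

\subsection{Proof of Theorem~\ref{thm} (iv) and (v)}

We first approximate $\delta_P$ for $P\in\cA^0(\nu^0)$. Take a weak mean field solution with law $P$, and adjoin an independent uniform variable to the initial $\sigma$-field. Disintegrating an optimal coupling of $\nu^0$ and $\nu^n$, we obtain a second initial value with law $\nu^n$. On the $n$-fold product of this basis, we have independent copies $(X^k,\xi^k,W^k,Y^k_0)$, $k\le n$, with
\[
X^k\sim P,\qquad Y^k_0\sim\nu^n,\qquad E\big[\|Y^k_0-X^k_0\|_H^p\big]=\w_p(\nu^n,\nu^0)^p .
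\]

For $y,y'\in\Omega^n$, put $d_t(y,y'):=(\frac1n\sum_k\|y^k-y'^k\|_t^p)^{1/p}$. This quantity dominates $\w_p(\X_n(y)_t,\X_n(y')_t)$. Let $\Xi(Y)$ be the right side of \eqref{eq:state}, with $\m=\X_n(Y)$ and with the controls, noises and initial values $Y_0^k$ just chosen. By Lemma~\ref{l:conv}, $\Xi$ maps the space of continuous adapted processes with $E[\|Y\|_T^p]<\infty$ into itself. By \eqref{eq:max} and Condition~\ref{c:lip},
\[
E\big[d_t(\Xi(Y),\Xi(Y'))^p\big]\le C\int_0^tE\big[d_s(Y,Y')^p\big]\,ds .
\]
Thus a power of $\Xi$ is a contraction, and $\Xi$ has a fixed point $Y$. It is a weak $n$-particle solution, so $Q^n:=\Law(\X_n(Y))$ belongs to $\cU^n(\nu^n)$ by Corollary~\ref{cor}.

Put $X:=(X^1,\dots,X^n)$ and $\Delta_n:=\w_p(\X_n(X),P)$. Then $\w_p(\X_n(Y)_s,P_s)\le d_s(Y,X)+\Delta_n$, and the same estimate gives
\[
E\big[d_t(Y,X)^p\big]\le C\Big(\w_p(\nu^n,\nu^0)^p+E[\Delta_n^p]+\int_0^tE\big[d_s(Y,X)^p\big]\,ds\Big).
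\]
By Gronwall's lemma,
\[
\hw_q(Q^n,\delta_P)^p\le E\big[\w_p(\X_n(Y),P)^p\big]\le C\big(\w_p(\nu^n,\nu^0)^p+E[\Delta_n^p]\big).
\]
The right side tends to zero. Indeed, for an infinite sample from $P$, the empirical measures and their $p$-th moments converge almost surely, so $\Delta_n\to0$. Moreover, $\Delta_n^p\le C(1+\frac1n\sum_k\|X^k\|_T^p)$ is uniformly integrable.

The function $Q\mapsto\limsup_n\hw_q(Q,\cU^n(\nu^n))$ is $1$-Lipschitz, and we have shown that it vanishes at the Dirac masses in $\cU^0(\nu^0)$. As each $\cU^n(\nu^n)$ is convex, it vanishes at their finite convex combinations. These are dense in $\cU^0(\nu^0)$, which proves (iv).

For a lower semicontinuous payoff, the proof of (iii), applied to $-\psi$, shows that $Q\mapsto E^Q[\psi]$ is lower semicontinuous. By (iv), $E^{Q^0}[\psi]\le\liminf_n\val^n_\psi(\nu^n)$ for every $Q^0\in\cU^0(\nu^0)$. This is (v). \qed

\subsection{Proof of Theorem~\ref{thm} (vi) and (vii)}

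Let $\nu^n\to\nu^0$ in $\cP^p(H)$. For a continuous payoff, (iii) and (v) give $\val^n_\psi(\nu^n)\to\val^0_\psi(\nu^0)$. By (ii),
\[
\sup_{Q\in\cU^n(\nu^n)}\hw_q(Q,\cU^0(\nu^0))\to0 .
\]
By (iv), the $1$-Lipschitz functions $\hw_q(\cdot,\cU^n(\nu^n))$ tend to zero pointwise, hence uniformly, on the compact set $\cU^0(\nu^0)$. Therefore $\mathsf h(\cU^n(\nu^n),\cU^0(\nu^0))\to0$.

Both parts now follow from an elementary fact. Let $u_n$, $n\ge0$, be maps between two metric spaces such that $u_n(x_n)\to u_0(x)$ whenever $x_n\to x$. Then $u_0$ is continuous and $u_n\to u_0$ uniformly on compact sets.

To prove this, note that $u_{n_j}(x_j)\to u_0(x)$ whenever $n_1<n_2<\cdots$ and $x_j\to x$, as one sees by filling the gaps with $x$. Given $x_j\to x$, pointwise convergence lets us choose the $n_j$ so that $d(u_{n_j}(x_j),u_0(x_j))\le1/j$. Hence $u_0(x_j)\to u_0(x)$. If uniform convergence failed on a compact set, there would be $n_j\uparrow\infty$ and $x_j\to x$ with $d(u_{n_j}(x_j),u_0(x_j))$ bounded away from zero. This is impossible, since both terms tend to $u_0(x)$. \qed

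\end{document}
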